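\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, bm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\be}{\bm e}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bw}{\bm w}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[A short proof of the theorem on exceptional sets]{A short proof of the Chan--Oh theorem on exceptional sets of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11E12, 11E25}

\keywords{Integral quadratic forms, exceptional sets, universality criterion sets}

\begin{abstract}
The $n$-exceptional set of a positive definite integral quadratic form consists of the classes of positive definite integral $n$-ary forms that it fails to represent. Chan and Oh proved that, for all positive integers $m$ and $n$, the number of $n$-exceptional sets of size $m$ is finite and nonzero. We give a short proof which treats all $m$ and $n$ at once and needs no classification of lattices. We also give an elementary proof of the finiteness theorem of Kim, Kim and Oh, on which both arguments rest.
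\end{abstract}

\maketitle

\section{Introduction}

An integral quadratic form $f$ represents a form $g$ if some linear substitution with integer coefficients turns $f$ into $g$. A positive definite form in many variables may represent all but finitely many classes of positive definite $n$-ary forms. How many classes can it miss, and how many possibilities are there for the missing classes once their number is fixed? Chan and Oh \cite{co} showed that every number occurs, and that each number leaves only finitely many possibilities. The purpose of this paper is to give a simple proof of their theorem.

We work with lattices, in the terminology of \cite{om}. A {\em lattice} is a finitely generated $\z$-module in a positive definite quadratic space over $\q$, with bilinear form $B$ and quadratic map $Q(\bx) = B(\bx,\bx)$. It is {\em integral} if $B$ takes integer values on it. The discriminant and the isometry class of a lattice $L$ are written $dL$ and $\cls(L)$. We say that $L$ {\em represents} $N$, or $\cls(N)$, if $L$ has a sublattice isometric to $N$. A positive definite matrix or form is identified with the lattice it defines. The lattice with an orthonormal basis of $r$ vectors is $I_r$, and $I_0 = 0$.

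Throughout, $n$ is a positive integer and $\Phi_n$ consists of the classes of integral lattices of rank $n$. The classes in $\Phi_n$ which an integral lattice $L$ does not represent form the set $\mathcal E_n(L)$, and any set of this kind is an {\em $n$-exceptional set}. For $\mathcal S \subseteq \Phi_n$, an integral lattice is {\em $\mathcal S$-universal} if it represents every member of $\mathcal S$. The following theorem of Kim, Kim and Oh \cite{kko} is a qualitative extension of the 15-Theorem of Conway and Schneeberger (see \cite{b}).

\begin{thm} \label{criterion}
Every $\mathcal S \subseteq \Phi_n$ has a finite subset $\mathcal S^0$ such that all $\mathcal S^0$-universal integral lattices are $\mathcal S$-universal.
\end{thm}

We call such a finite subset a {\em criterion set} for $\mathcal S$. Starting from Theorem \ref{criterion}, Chan and Oh \cite[Theorems 2.6 and 5.1]{co} obtained the two statements that we shall reprove. Let $m$ and $n$ be arbitrary positive integers.
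\begin{itemize}
\item The $n$-exceptional sets of size $m$ are finite in number (Theorem \ref{finiteness}).
\item Some $n$-exceptional set has size $m$ (Theorem \ref{existence}).
\end{itemize}

Most of \cite{co} is occupied by the second statement. Its proof distinguishes ten cases: $n = 1, 2, 3, 4, 5, 9, 13, 17$ and two infinite families of $n$. It uses the gluing theory of root lattices, the tables of Conway and Sloane \cite{cs}, and Plesken's results \cite{p} on additively indecomposable lattices. Our proof replaces all of this by a single lemma on orthogonal projections (Lemma \ref{projection}).

From \cite{co} we keep the device of taking the orthogonal sum of a criterion set and discarding surplus copies of $I_1$. The lattices $C(a)$ of Section \ref{family} also occur there, in the cases $n \leq 5$ and $n = 9$. Discriminants of projections to an orthogonal summand were compared in \cite[Section 3]{klo} and \cite[Section 4]{co2}, in the study of lattices that represent all proper sublattices of a given one. The new step is to take {\em all} integral lattices of rank $n$ that contain some $C(a)$, without determining them, and to order them by discriminant, beginning with $I_n$. Every finite initial segment of this list turns out to be an exceptional set.

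Sections \ref{fin} to \ref{exist} deduce the two statements from Theorem \ref{criterion}, and a reader who accepts that theorem, as \cite{co} does, may stop there. Its proofs in \cite{kko} and \cite{co2} rely on local representation theory and on asymptotic local-global principles of the kind proved in \cite{hkk}. So that no difficulty is left inside a citation, we prove it without these tools in Section \ref{crit}. The whole paper then depends only on the following classical facts (see \cite{ca, om}).
\begin{itemize}
\item {\em Hermite reduction.} Every positive definite form in $n$ variables is equivalent over $\z$ to a form $\sum_i h_i (X_i + \sum_{j > i} u_{ij}X_j)^2$ with $\vert u_{ij}\vert \leq \frac12$ and $0 < h_i \leq \frac43 h_{i+1}$. Only finitely many classes in $\Phi_n$ have a given discriminant.
\item {\em Lagrange's theorem.} Every nonnegative integer is a sum of four squares.
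\item {\em Meyer's theorem}, in the form that a positive definite quadratic space over $\q$ of dimension at least $4$ represents $1$.
\end{itemize}

\section{Finiteness of the exceptional sets of a given size} \label{fin}

As in \cite{co}, we apply Theorem \ref{criterion} repeatedly. One sequence of criterion sets is enough, in place of the branching family used there.

\begin{thm} \label{finiteness}
Let $m$ and $n$ be positive integers. Then the number of $n$-exceptional sets of size $m$ is finite.
\end{thm}

\begin{proof}
Put $\mathcal S_1 = \Phi_n$. For $k = 1, \ldots, m$, choose a criterion set $\mathcal X_k$ for $\mathcal S_k$ and put $\mathcal S_{k+1} = \mathcal S_k \setminus \mathcal X_k$. The sets $\mathcal X_1, \ldots, \mathcal X_m, \mathcal S_{m+1}$ are pairwise disjoint and their union is $\Phi_n$.

Suppose that $\mathcal E_n(L)$ meets $\mathcal S_{m+1}$. Then for each $k \leq m$ the lattice $L$ is not $\mathcal S_k$-universal, so $\mathcal E_n(L)$ meets $\mathcal X_k$ as well. Thus $\mathcal E_n(L)$ has at least $m+1$ elements. It follows that every $n$-exceptional set of size $m$ lies in the finite set $\mathcal X_1 \cup \cdots \cup \mathcal X_m$.
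\end{proof}

\section{The lattices $C(a)$} \label{family}

For a positive integer $a$, consider the tridiagonal $n \times n$ matrix
$$
C(a) = \begin{pmatrix}
2 & -1 & & \\
-1 & \ddots & \ddots & \\
 & \ddots & 2 & -1\\
 & & -1 & a
\end{pmatrix},
$$
which is $(a)$ when $n = 1$. It is the matrix of the form
$$
X_1^2 + (X_1 - X_2)^2 + \cdots + (X_{n-1} - X_n)^2 + (a-1)X_n^2,
$$
so it is positive definite, and $C(1) \cong I_n$. Its determinant is $n(a-1) + 1$.

Let $\mathcal P$ be the set of classes of integral lattices of rank $n$ that represent $C(a)$ for some $a \geq 1$. This set contains $\cls(I_n)$, and it is infinite because the $C(a)$ have distinct discriminants.

\begin{lem} \label{projection}
Let $L = J_0 \perp \cdots \perp J_t$, where the $J_i$ are integral lattices of rank at most $n$ and at most one of them represents $1$. If $N$ is a sublattice of $L$ with $\cls(N) \in \mathcal P$, then there is a summand $J = J_i$ such that $\cls(J) \in \mathcal P$ and either $J = N$ or $dJ < dN$.
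\end{lem}

\begin{proof}
Take $\bx_1, \ldots, \bx_n \in N$ with Gram matrix $C(a)$. Let $J$ be a summand in which $\bx_1$ has a nonzero component, and let $\pi : L \to J$ be the orthogonal projection.

A vector $\bx \in L$ with $Q(\bx) = 2$ lies in a single summand, since otherwise two summands would represent $1$. This applies to $\bx_1, \ldots, \bx_{n-1}$. Consecutive ones are not orthogonal, so they all lie in $J$. Hence $\pi$ preserves every $B(\bx_i, \bx_j)$ with $i < n$. Moreover $\pi(\bx_n) \neq 0$: for $n = 1$ this is the choice of $J$, and for $n > 1$ we have $B(\bx_{n-1}, \pi(\bx_n)) = -1$. Therefore $\pi(\bx_1), \ldots, \pi(\bx_n)$ have Gram matrix $C(b)$, where $b = Q(\pi(\bx_n))$ is an integer with $1 \leq b \leq a$.

Since $C(b)$ is nonsingular, $J$ has rank $n$, its class is in $\mathcal P$, and $\pi$ is injective on $N$. If $k$ is the index of $\sum \z\bx_i$ in $N$, then $k$ is also the index of $\sum \z\pi(\bx_i)$ in $\pi(N)$, and so
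$$
dJ \leq d(\pi(N)) = \frac{n(b-1)+1}{k^2} \leq \frac{n(a-1)+1}{k^2} = dN.
$$
If $dJ = dN$, then $J = \pi(N)$ and $b = a$. The latter gives $\pi(\bx_n) = \bx_n$, so $\pi$ is the identity on $N$, and $J = N$.
\end{proof}

\section{Existence of exceptional sets of every size} \label{exist}

\begin{thm} \label{existence}
Let $m$ and $n$ be positive integers. Then there is an integral lattice $L$ with $\vert \mathcal E_n(L) \vert = m$.
\end{thm}

\begin{proof}
The set $\mathcal P$ is infinite and has finitely many members of each discriminant. List its members in order of nondecreasing discriminant, beginning with $\cls(I_n)$, and let $\mathcal E$ consist of the first $m$ of them.

Let $\{\cls(K_1), \ldots, \cls(K_t)\}$ be a criterion set for $\Phi_n \setminus \mathcal E$. A vector $\bx$ with $Q(\bx) = 1$ spans an orthogonal summand of any integral lattice containing it. So we may write $K_i \cong I_{r_i} \perp J_i$, where $J_i$ does not represent $1$. Here $r_i \leq n-1$, because $\cls(I_n) \in \mathcal E$. Thus
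$$
L = I_{n-1} \perp J_1 \perp \cdots \perp J_t
$$
represents every $K_i$, and hence every class in $\Phi_n \setminus \mathcal E$.

Suppose that $L$ has a sublattice $N$ with $\cls(N) \in \mathcal E$. By Lemma \ref{projection}, one of the displayed summands, say $J$, has its class in $\mathcal P$ and satisfies $J = N$ or $dJ < dN$. In either case $\cls(J) \in \mathcal E$. But $J$ has rank $n$, so $J = J_i \cong K_i$ for some $i \geq 1$, and $\cls(K_i) \notin \mathcal E$. This contradiction shows that $\mathcal E_n(L) = \mathcal E$.
\end{proof}

\begin{rmk}
The lattices $C(a)$ alone would not do in place of $\mathcal P$. For $n = 8$, the lattice $C(2) \cong A_8$ is contained in $E_8$, so an exceptional set containing $\cls(C(2))$ must also contain $\cls(E_8)$. Ordering $\mathcal P$ by discriminant respects all such inclusions without our having to find them.
\end{rmk}

\section{Finite criterion sets} \label{crit}

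This section contains the proof of Theorem \ref{criterion} and is independent of the preceding three. The idea is that if a lattice represents a form $f$ and contains a vector $\bw$ orthogonal to the image, then it also represents $f + Q(\bw)\ell^2$ for every linear form $\ell$ with integer coefficients. The first lemma provides the linear forms, and the second provides the vectors.

The first lemma is a known consequence of Voronoi's theory of perfect forms \cite{v}. We prove it directly by reduction and diagonal dominance, a combination familiar from Waring's problem for quadratic forms (compare \cite{bcil}).

\begin{lem} \label{linear}
There are linear forms $\ell_1, \ldots, \ell_g$ in $n$ variables with integer coefficients such that every class in $\Phi_n$ contains a form $\sum_j \lambda_j \ell_j^2$ with real coefficients $\lambda_j \geq 0$.
\end{lem}

\begin{proof}
Implied constants in this proof depend only on $n$. Take a Hermite reduced form $f$ in the class. Thus $f = \sum_k h_k (UX)_k^2$, where $X$ is the column of variables, $U$ is unipotent upper triangular with off-diagonal entries in $[-\frac12, \frac12]$, and $0 < h_k \leq (4/3)^n h_i$ for $k \leq i$.

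Let $q$ be a positive integer, and let $W$ be obtained by rounding each entry of $U$ to a nearest multiple of $1/q$. Then $W$ is unipotent upper triangular with entries in $[-1,1]$, so $W^{-1}$ has entries $O(1)$. Hence $UW^{-1} = (v_{ij})$ is unipotent upper triangular with off-diagonal entries $O(1/q)$. In the variables $Y = WX$, the matrix of $f$ has entries
$$
b_{ij} = \sum_{k \leq \min(i,j)} h_k v_{ki}v_{kj}.
$$
So $b_{ii} \geq h_i$, while $b_{ij} = O(h_i/q)$ for $j \neq i$. We can therefore fix $q$, depending only on $n$, so that $b_{ii} \geq \sum_{j \neq i}\vert b_{ij}\vert$ for all $i$. Then
$$
f = \sum_i \Big(b_{ii} - \sum_{j \neq i} \vert b_{ij}\vert\Big) Y_i^2 + \sum_{i<j} \vert b_{ij}\vert\,(Y_i \pm Y_j)^2,
$$
the sign being that of $b_{ij}$, and all the coefficients are nonnegative. The linear forms $qY_i$ and $q(Y_i \pm Y_j)$ have integer coefficients in $X$ of absolute value at most $2q$, so they belong to a fixed finite set.
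\end{proof}

\begin{lem} \label{kernel}
Given positive integers $n$ and $g$, there is an integer $r$ with the following property. The common kernel of any $n$ homomorphisms $I_r \to \z$ contains $g$ mutually orthogonal sublattices, each of which represents all sufficiently large even integers.
\end{lem}

\begin{proof}
Put $e = 12gn$ and $r = 12g(2e+1)$, and view $I_r$ as the orthogonal sum of $12g$ copies of $I_{2e+1}$. Restricting the homomorphisms to these copies gives $e$ homomorphisms $I_{2e+1} \to \z$. Let $K$ be their common kernel. The kernel in $I_r$ contains the orthogonal sum of $12g$ copies of $K$. So it suffices to show that the orthogonal sum of $12$ copies of $K$ represents all large even integers.

As $I_{2e+1}/K$ embeds in $\z^e$, there is a decomposition of $\z$-modules $I_{2e+1} = K \oplus K'$ with $\rank K' \leq e < \rank K$. Hence $K$ has a primitive vector $\by$ orthogonal to $K'$. This vector is also primitive in $I_{2e+1}$, so $B(\by, K) = B(\by, I_{2e+1}) = \z$. Choose $\bz \in K$ with $B(\by, \bz) = 1$. Then $Q(\by+\bz) - Q(\by) - Q(\bz) = 2$, so the greatest common divisor of the positive integers $Q(\by)$, $Q(\bz)$, $Q(\by+\bz)$ divides $2$. Every large even integer is therefore of the form
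$$
\alpha\, Q(\by) + \beta\, Q(\bz) + \gamma\, Q(\by + \bz)
$$
with integers $\alpha, \beta, \gamma \geq 0$. Writing each of $\alpha, \beta, \gamma$ as a sum of four squares completes the proof.
\end{proof}

\begin{prop} \label{chain}
Let $M_1 \subseteq M_2 \subseteq \cdots$ be integral lattices. Then some $M_k$ represents every class in $\Phi_n$ that is represented by any member of the chain.
\end{prop}

\begin{proof}
If the ranks are bounded, the chain is eventually constant, because a proper inclusion of lattices of equal rank lowers the discriminant. So assume that they are unbounded. Take $\ell_1, \ldots, \ell_g$ from Lemma \ref{linear} and $r$ from Lemma \ref{kernel}. By repeated use of Meyer's theorem, $\q M_k$ contains $r$ orthonormal vectors as soon as $\rank M_k \geq r+3$. After clearing denominators and dropping the first few members of the chain, we may assume that $M_1$ contains a lattice $R$ isometric to $I_r$ scaled by a positive integer $c$.

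Suppose that the assertion is false. For each $k$, choose a class in $\Phi_n$ which is represented by some member of the chain but not by $M_k$, and a form $f_k = \sum_j \lambda_{kj}\ell_j^2$ in this class with $\lambda_{kj} \geq 0$. Put $t_{kj} = \lfloor \lambda_{kj}/(2c) \rfloor$. The forms $f_k - 2c\sum_j t_{kj}\ell_j^2$ have bounded integer coefficients. We may thus restrict $k$ to an infinite set along which these forms are all equal and, for each $j$, the sequence $t_{kj}$ is constant or tends to infinity. If $f$ is one of the remaining $f_k$, then along this set
$$
f_k = f + 2c\sum_{j=1}^g s_{kj}\,\ell_j^2,
$$
where for each $j$ the integers $s_{kj}$ either all vanish or tend to $+\infty$.

Fix an index $p$ and a linear map $\sigma : \z^n \to M_p$ with $Q(\sigma(\bx)) = f(\bx)$. Apply Lemma \ref{kernel} to the homomorphisms $R \to \z$ given by $\bw \mapsto B(\bw, \sigma(\be_i))$, where $\be_1, \ldots, \be_n$ is the standard basis of $\z^n$. For every large $k$ in our set, it gives mutually orthogonal vectors $\bw_1, \ldots, \bw_g \in R$, all orthogonal to $\sigma(\z^n)$, with $Q(\bw_j) = 2c\,s_{kj}$. (Take $\bw_j = 0$ if $s_{kj} = 0$.) Then
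$$
Q\Big(\sigma(\bx) + \sum_{j=1}^g \ell_j(\bx)\,\bw_j\Big) = f_k(\bx) \qquad \text{for all } \bx \in \z^n,
$$
so $M_p$ represents $f_k$. For $k \geq p$ this contradicts the choice of $f_k$.
\end{proof}

The last step is the escalation argument of \cite{b}, phrased in terms of Gram matrices.

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $\mathcal S$ has no criterion set. Then $\mathcal S$ is infinite, say $\mathcal S = \{\cls(N_1), \cls(N_2), \ldots\}$. Fix a basis of each $N_i$. Consider all the ways of representing $N_1, \ldots, N_k$ in one integral lattice that is not $\mathcal S$-universal, and let $\mathcal G_k$ be the set of the resulting $nk \times nk$ Gram matrices of the images of the basis vectors.

The set $\mathcal G_k$ is nonempty by assumption. It is finite, since the diagonal entries are prescribed and the others are integers bounded by the Cauchy--Schwarz inequality. The upper left $nk \times nk$ corner of a matrix in $\mathcal G_{k+1}$ lies in $\mathcal G_k$. By K\H{o}nig's lemma there is a sequence of matrices $G_k \in \mathcal G_k$, each the upper left corner of the next.

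A positive definite lattice is determined up to isometry by the Gram matrix of a generating set. So the $G_k$ define a chain of integral lattices $M_1 \subseteq M_2 \subseteq \cdots$ in which $M_k$ represents $N_1, \ldots, N_k$. By Proposition \ref{chain}, some $M_k$ is $\mathcal S$-universal. This is impossible, because by the definition of $\mathcal G_k$ it embeds in a lattice that is not $\mathcal S$-universal.
\end{proof}

\end{document}
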